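\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\L{\mathbf{L}}
\def\R{{\mathbb R}}
\def\C{{\cal C}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{\bf A Necessary and Sufficient Admissibility Condition for Conservation Laws with Discontinuous Gradient-Dependent Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar conservation law whose flux is $f(u)$ where the solution increases and $g(u)$ where it decreases. For smooth fluxes with $g-f\geq c_0>0$, Bressan and Shen proved that periodic, Liu admissible solutions are unique, provided that the switching function $\theta$ is continuous in space and both $u$ and $\theta$ satisfy uniform BV bounds. Here the Liu condition is extended from jumps to all points where $u(t,\cdot)$ crosses a given level. For arbitrary continuous fluxes $f\leq g$ and bounded data on the real line, we prove that exactly one bounded solution satisfies this condition, namely the vanishing viscosity limit. No regularity of $u$ or $\theta$ is assumed. When $f<g$, the continuity of $\theta$ follows as a consequence. For integrable data and $g-f\geq c_0>0$, uniqueness holds if the flux is locally in $\L^1_t\L^\infty_x$. It can fail for a flux which lies in $\L^1_t\L^p_x$ for every $p<\infty$.
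\end{abstract}

\section{Introduction}
\label{sec:1}

Consider the Cauchy problem
\begin{equation}\label{cl}
u_t+F_x=0,\qquad F=\theta f(u)+(1-\theta)g(u),\qquad u(0,\cdot)=\bar u,
\end{equation}
where, formally, $\theta=1$ if $u_x>0$ and $\theta=0$ if $u_x<0$. This model is due to Amadori, Bressan and Shen \cite{ABS1,ABS2}. We deal with the stable case, and allow the two fluxes to touch:
\begin{itemize}
\item[{\bf (H)}] {\it The functions $f,g:\R\to\R$ are continuous, and $f\leq g$.}
\end{itemize}
It is convenient to separate the conservation law from the rule that links $\theta$ with $u_x$.

\begin{definition}\label{d:rel}
A pair of measurable functions $(u,\theta):[0,T]\times\R\to\R\times[0,1]$ is a {\bf relaxed solution} of (\ref{cl}) if
\begin{itemize}
\item[(i)] $t\mapsto u(t,\cdot)$ is weakly continuous in $\L^1(I)$ for every bounded interval $I$, and $u(0,\cdot)=\bar u$;
\item[(ii)] $u$ and $F$ are locally integrable on $]0,T[\,\times\R$, and $u_t+F_x=0$ in the sense of distributions.
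\end{itemize}
\end{definition}

Recall that $(t,x)$ is a point of {\bf approximate jump}, with states $u^-\neq u^+$ and speed $\lambda$, if as $r\to0+$ the functions $(s,y)\mapsto u(t+rs,x+ry)$ converge in $\L^1_{loc}$ to the function equal to $u^-$ for $y<\lambda s$ and to $u^+$ for $y>\lambda s$. The jump is {\bf Liu admissible} \cite{Liu,O} if either $u^-<u^+$ and the graph of $f$ lies above its chord over $[u^-,u^+]$, or $u^+<u^-$ and the graph of $g$ lies below its chord over $[u^+,u^-]$.

For $f,g\in\C^2$ with $g-f\geq c_0>0$, Theorem 1.1 in \cite{ABS1} shows that viscous approximations converge to a contractive semigroup $S$ on the space $\L^1_{per}$ of locally integrable functions with period 1. Other Liu admissible weak solutions exist, and that paper asked for an admissibility condition which singles out the vanishing viscosity limits. An answer was given by Bressan and Shen \cite[Theorem 2.1]{BS}, under the same assumptions on $f,g$. They consider periodic, Liu admissible BV solutions, continuous in time with values in $\L^1_{per}$, such that for a.e.~$t$
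\begin{equation}\label{sign}
\theta(t,\cdot)=1\quad [D_xu(t,\cdot)]_+\hbox{-a.e.},\qquad\qquad
\theta(t,\cdot)=0\quad [D_xu(t,\cdot)]_-\hbox{-a.e.}
\end{equation}
Their theorem states that $u(t)=S_t\bar u$, provided that
\begin{itemize}
\item[(B1)] the total variations of $u(t,\cdot)$ and of $\theta(t,\cdot)$ are uniformly bounded on every interval $[t_0,T]$ with $t_0>0$;
\item[(B2)] $\theta(t,\cdot)$ is continuous for every $t>0$.
\end{itemize}
These conditions cannot describe the vanishing viscosity limits under {\bf (H)}. For instance, if $f=g=0$, the limit is $u(t)\equiv\bar u$ and has no regularity at all. Moreover, even for BV solutions, it is not enough to add to (\ref{sign}) a condition at jumps.

\begin{example}\label{ex:1}{\rm
Take $f=0$, $g=1$. Let $\bar u$ be even and 1-periodic, and equal on $[0,1/2]$ to a rescaled Cantor function. Set $u(t,x)=\bar u(x)$ and $\theta=1/2$ a.e. Since $D\bar u$ is singular, (\ref{sign}) is achieved by changing $\theta$ on a null set. This stationary solution has no jumps. Yet it is not the vanishing viscosity limit: any flux compatible with $u$ is independent of $x$, while by Theorem~\ref{t:1} below it would have to be both $\geq1$ and $\leq0$.}
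\end{example}

We therefore impose a condition wherever the solution crosses a level. Write $\av{w}{J}$ for the average of $w$ over an interval $J$. We say that $w\in\L^1_{loc}(\R)$ {\bf crosses the level $k$ downward} at $x$ if
\[
\av{w}{[x-r,x]}~>~k~>~\av{w}{[x,x+r]}\qquad\hbox{for all small }r>0,
\]
and {\bf upward} if the opposite inequalities hold.

\begin{definition}\label{d:adm}
A relaxed solution is {\bf admissible} if, for a.e.~$t$ and all $k$ outside a null set (which may depend on $t$), the following holds.
\begin{itemize}
\item[{\bf (C)}] Let $u(t,\cdot)$ cross the level $k$ at $x$. Let $J_n$ be intervals whose endpoints converge to $x$, with $\av{u(t)}{J_n}=k$. Then
\[
\begin{array}{ll}
\displaystyle\liminf_{n\to\infty}\,\av{F(t)}{J_n}\geq g(k)\quad&\hbox{if the crossing is downward,}\\[2mm]
\displaystyle\limsup_{n\to\infty}\,\av{F(t)}{J_n}\leq f(k)\quad&\hbox{if the crossing is upward.}
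\end{array}
\]
\end{itemize}
\end{definition}

At a jump of $u$ where $(u,F)$ has one-sided limits $(u^\pm,F^\pm)$, the averages of $(u,F)$ approach the segment joining these two points, and {\bf (C)} compares this segment with the graph of $f$ or $g$. At a continuous crossing, {\bf (C)} requires that the correct flux be used on average. The condition involves one time at a time, and presupposes neither traces nor derivatives.

Our aim is to prove that, for all fluxes satisfying {\bf (H)}, this condition characterizes the vanishing viscosity limit among all bounded relaxed solutions on the line. It will follow that in the theorem of \cite{BS} the assumption (B1) can be deleted, while (B2) can be reduced to the requirement that (\ref{sign}) refer to the Lebesgue values of $\theta$.

The proof in \cite{BS} compares the solution locally with the semigroup. We work instead with a primitive of $u$, and borrow several known ideas. For $f=g$, the link between entropy solutions and viscosity solutions of a Hamilton--Jacobi equation is classical, see \cite{KR}. For constant $f<g$, (\ref{cl}) is the total variation flow. There the role of (\ref{sign}) is played by Anzellotti's pairing \cite{ACM}, and the equation for the primitive was studied in \cite{BCNO}. The perturbation argument in Lemma~\ref{l:visc} is in the spirit of Jensen's lemma \cite{J}. Tracing oscillations backward in time, as in Lemma~\ref{l:trace}, goes back to lap number arguments \cite{Mat} and to the length estimate in \cite{Mar}. For a single smooth flux, one-sided limits up to linear degeneracy (compare Lemma~\ref{l:struct}) were obtained by Bianchini and Marconi \cite{BM}.

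Section~\ref{sec:2} contains the statements. The main theorem is proved in Sections~\ref{sec:3} and~\ref{sec:4}. Liu admissible solutions are treated in Section~\ref{sec:5}, and unbounded solutions in Section~\ref{sec:6}.

\section{Uniqueness theorems}
\label{sec:2}

Fix a smooth nondecreasing function $\vartheta$, with $\vartheta(s)=0$ for $s\leq-1$ and $\vartheta(s)=1$ for $s\geq1$. By {\bf viscous approximations} we mean the bounded classical solutions $u_n$ of
\begin{equation}\label{vv}
u_t+\Big[\vartheta(u_x/\ve_n)f_n(u)+\big(1-\vartheta(u_x/\ve_n)\big)g_n(u)\Big]_x=\delta_nu_{xx},\qquad u(0,\cdot)=\bar u_n .
\end{equation}
Here $\ve_n,\delta_n\to0+$, and the $\C^2$ functions $f_n\leq g_n$ converge to $f,g$ locally uniformly. The data $\bar u_n$ are uniformly bounded and converge to $\bar u$ in $\L^1_{loc}$, and each of them is smooth with bounded derivatives. Throughout, $X$ denotes either $\L^1(\R)$ or $\L^1_{per}$.

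\begin{theorem}\label{t:1}
Assume {\bf (H)} and let $\bar u\in\L^\infty(\R)$.
\begin{itemize}
\item[(i)] The problem (\ref{cl}) has a bounded admissible solution $(u,\theta)$, and the function $u$ is unique.
\item[(ii)] Every sequence of viscous approximations converges to $u$ in $\C([0,T];\L^1_{loc})$.
\item[(iii)] The maps $S_t\bar u\doteq u(t,\cdot)$ form a semigroup, which is contractive on $X\cap\L^\infty$ for the norm of $X$.
\end{itemize}
\end{theorem}

The function $\theta$ need not be unique, as constant solutions show. By (iii), $S$ extends by continuity to $X$. By (ii), under the assumptions of \cite{ABS1} it agrees with the semigroup of that paper on smooth periodic data, hence on all of $\L^1_{per}$. For a single Lipschitz flux $f=g$, the theorem says that Kruzhkov's solutions are exactly the bounded distributional solutions satisfying {\bf (C)}.

We next compare {\bf (C)} with the usual Liu condition. Consider the property
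\begin{itemize}
\item[{\bf (L)}] {\it For a.e.~$t$, one has $u(t,\cdot)\in BV_{loc}(\R)$, all approximate jumps at time $t$ are Liu admissible, and}
\begin{equation}\label{leb}
\lim_{r\to0+}\av{\theta(t)}{[x-r,x+r]}=\left\{\begin{array}{ll}1&\hbox{for }[D_xu(t,\cdot)]_+\hbox{-a.e. }x,\\[1mm] 0&\hbox{for }[D_xu(t,\cdot)]_-\hbox{-a.e. }x.\end{array}\right.
\end{equation}
\end{itemize}
Here the total variation is not required to be integrable in time. Note that (\ref{sign}) and (B2) imply (\ref{leb}).

\begin{theorem}\label{t:2}
Assume {\bf (H)} and let $(u,\theta)$ be a relaxed solution.
\begin{itemize}
\item[(i)] If $u$ is bounded, or if $u\in BV_{loc}(]0,T[\,\times\R)$, then {\bf (L)} implies that $(u,\theta)$ is admissible.
\item[(ii)] Conversely, let $f<g$ and let $(u,\theta)$ be bounded and admissible. Then {\bf (L)} holds. Moreover, for a.e.~$t$ and up to null sets, $u(t,\cdot)$ is piecewise monotone and $\theta(t,\cdot)$ is continuous and piecewise affine, with locally finitely many pieces.
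\end{itemize}
\end{theorem}

For unbounded solutions we use the condition
\begin{equation}\label{Fint}
\int_{t_1}^{t_2}\|F(t,\cdot)\|_{\L^\infty(I)}\,dt<\infty\qquad\hbox{for all }0<t_1<t_2<T\hbox{ and all bounded }I .
\end{equation}

\begin{theorem}\label{t:3}
Assume {\bf (H)} and $g-f\geq c_0>0$.
\begin{itemize}
\item[(i)] For every $\bar u\in X$ there is an admissible solution with $u\in\C([0,T];X)$ which satisfies (\ref{Fint}). Every such solution is given by $u(t)=S_t\bar u$.
\item[(ii)] Let $f=u^2/2$ and $g=f+1$. There is an admissible solution $u\in\C([0,1];\L^1_{per})$ with $\bar u=0$ and $u\not\equiv0$, whose flux lies in $\L^1(0,1;\L^p_{loc})$ for every $p<\infty$. It satisfies {\bf (L)}, and $\theta(t,\cdot)$ is continuous for a.e.~$t$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:1}
Assume {\bf (H)} and $g-f\geq c_0>0$. If a relaxed solution with $u\in\C([0,T];X)\cap BV_{loc}(]0,T[\,\times\R)$ satisfies {\bf (L)}, then $u(t)=S_t\bar u$. In particular, Theorem 2.1 in \cite{BS} holds without (B1), and with (\ref{leb}) in place of (B2).
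\end{corollary}

Indeed, $F_x=-u_t$ is then a locally finite measure. Hence the variation of $F(t,\cdot)$ over $I$ is locally integrable in time, and (\ref{Fint}) holds. Theorems~\ref{t:2}(i) and~\ref{t:3}(i) now apply.

\section{Proof of Theorem \ref{t:1}: uniqueness}
\label{sec:3}

Every relaxed solution has a continuous {\bf potential} $U$, with $U_x=u$ and $U_t=-F$. Set
\[
W_k(t,x)\doteq U(t,x)-kx .
\]
The downward and upward crossings of the level $k$ are the strict local maxima and minima of $W_k(t,\cdot)$, respectively. If $k>k'$, every maximizer of $W_k(t,\cdot)$ on a compact interval is less than or equal to every maximizer of $W_{k'}(t,\cdot)$. For bounded solutions we fix constants with $|u|\leq M$ and $|F|\leq B$. In this case $U$ is Lipschitz continuous.

Two symmetries will be used to reduce the number of cases. One replaces $(u,F)$ by $(-u,-F)$, with fluxes $-g(-\,\cdot)\leq-f(-\,\cdot)$. The other replaces $(u,F)(t,x)$ by $(u,-F)(t,-x)$, with fluxes $-g\leq-f$.

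A maximum or minimum over a compact interval is called {\bf interior} if it is attained at neither endpoint. The central property is the following.
\begin{itemize}
\item[{\bf (E)}] {\it For every $k\in\R$ and every compact interval $I$, the map $t\mapsto\max_IW_k(t,\cdot)+g(k)t$ is nonincreasing on each time interval where this maximum is interior. The map $t\mapsto\min_IW_k(t,\cdot)+f(k)t$ is nondecreasing on each time interval where this minimum is interior.}
\end{itemize}

\begin{lemma}\label{l:E}
An admissible solution satisfying (\ref{Fint}) has the property {\bf (E)}.
\end{lemma}

\begin{proof}
We treat the maxima. Fix $I$ and set
\[
\mu(t,k)\doteq\max_IW_k(t,\cdot),\qquad \mu_n(t,k)\doteq\max\big\{\av{W_k(t)}{J}\,;~J\subset I\hbox{ an interval of length }1/n\big\}.
\]
These functions are continuous, and $\mu_n\to\mu$. Each $\mu_n(\cdot,k)$ is locally absolutely continuous on $]0,T[$, with $|\partial_t\mu_n|\leq\|F(t)\|_{\L^\infty(I)}$.

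Let $t$ be a Lebesgue point of the map $t\mapsto F(t)\in\L^1(I)$, and let $J_n$ be a maximizing interval at $(t,k)$. Using $J_n$ as a competitor at earlier times, we find
\[
D_n(t,k)\doteq\limsup_{s\to t-}\frac{\mu_n(t,k)-\mu_n(s,k)}{t-s}~\leq~-\av{F(t)}{J_n}.
\]
For all but countably many $k$ the convex function $\mu(t,\cdot)$ is differentiable, so that $W_k(t,\cdot)$ has a single maximizer $x\in I$. Suppose that the maximum is interior. Then $x$ is a downward crossing, and the endpoints of $J_n$ converge to $x$. For large $n$ the interval $J_n$ can be shifted in both directions. Hence $W_k(t,\cdot)$ takes equal values at its endpoints, that is, $\av{u(t)}{J_n}=k$. By {\bf (C)}, for a.e.~$t$ and a.e.~$k$,
\[
\limsup_{n\to\infty}D_n(t,k)\leq-g(k)\qquad\hbox{if the maximum is interior.}
\]
The set where this fails is Borel. By Fubini's theorem, for a.e.~$k$ the statement holds at a.e.~$t$. For such $k$, if the maximum is interior throughout $[t_1,t_2]\subset\,]0,T[$, Fatou's lemma gives $\mu(t_2,k)-\mu(t_1,k)\leq-g(k)(t_2-t_1)$. Being interior throughout $[t_1,t_2]$ is an open condition on $k$. The inequality thus extends by continuity to every $k$, and to $t_1=0$, $t_2=T$.
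\end{proof}

A Lipschitz function $U$ on $[0,T]\times\R$ will be called a {\bf viscosity solution} if, for every smooth $\vp$, the following holds at points with $0<t<T$.
\begin{itemize}
\item At a local maximum of $U-\vp$ one has $\vp_t+f(\vp_x)\leq0$. If in addition $\vp_{xx}<0$, then $\vp_t+g(\vp_x)\leq0$.
\item At a local minimum of $U-\vp$ one has $\vp_t+g(\vp_x)\geq0$. If in addition $\vp_{xx}>0$, then $\vp_t+f(\vp_x)\geq0$.
\end{itemize}
As usual, it suffices to consider strict extrema. Since the conditions on $\vp_{xx}$ are open, a locally uniform limit of equi-Lipschitz viscosity solutions is a viscosity solution. We shall also use a standard fact about continuous functions $\mu$ of one variable:
\begin{itemize}
\item[($*$)] if $\chi'(t)\leq a$ whenever $\chi$ is smooth and $\mu-\chi$ has a local maximum at $t$, then $\mu(t)-at$ is nonincreasing.
\end{itemize}

\begin{lemma}\label{l:visc}
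A Lipschitz function $U$ is a viscosity solution if and only if it is the potential of a bounded relaxed solution satisfying {\bf (E)}.
\end{lemma}

\begin{proof}
{\bf 1.} Let $U$ be a viscosity solution. At points of differentiability the first order inequalities yield $f(U_x)\leq-U_t\leq g(U_x)$. Hence $U$ is the potential of a bounded relaxed solution.

Suppose that $\max_IW_k$ is interior on a compact time interval. For small $\eta>0$ the same is true of $\mu_\eta(t)\doteq\max_{x\in I}\{W_k(t,x)+\eta x^2\}$. Using the test functions $kx-\eta x^2+\chi(t)$ and ($*$), we see that $\mu_\eta(t)+t\min_{x\in I}g(k-2\eta x)$ is nonincreasing. Letting $\eta\to0$, and arguing likewise for minima, we obtain {\bf (E)}.

\step{2} Conversely, let $U$ be the potential of a bounded relaxed solution satisfying {\bf (E)}. Let $U-\vp$ have a strict local maximum at $(t_0,x_0)$. Put $h=g$ if $\vp_{xx}(t_0,x_0)<0$, and $h=f$ otherwise. Suppose that $\vp_t+h(\vp_x)>0$ at $(t_0,x_0)$. Then there are a small rectangle ${\cal T}\times I$ centered at this point and constants $\sigma,p_0>0$ such that, for $t\in{\cal T}$ and $|p|<p_0$,
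\begin{itemize}
\item $\vp_t+h(\vp_x+p)\geq\sigma$ on the rectangle, and in the first case also $\vp_{xx}<0$ there;
\item the maximum $\mu(t,p)\doteq\max_{y\in I}\{U(t,y)-\vp(t,y)-py\}$ is interior;
\item $\mu(t,0)\leq\mu(t_0,0)$.
\end{itemize}
We claim that the Lipschitz function $\mu$ satisfies $\mu_t\leq-\sigma$ a.e. By continuity $\mu(\cdot,0)$ is then strictly decreasing, a contradiction.

Let $\xi(t,p)$ be the largest maximizer. It is nonincreasing in $p$, and $\mu_p=-\xi$ for a.e.~$p$. Fix $(t,p)$ where $\mu_t$ and $\xi_p$ exist, and set
\[
x\doteq\xi(t,p),\qquad k\doteq p+\vp_x(t,x),\qquad R(y)\doteq\vp(t,y)-\vp(t,x)-\vp_x(t,x)(y-x).
\]
For $y\in I$ and small $q$, the definition of $\mu$ gives
\begin{equation}\label{tilt}
W_k(t,y)-W_k(t,x)~\leq~R(y)+\mu(t,p+q)-\mu(t,p)+qy .
\end{equation}

\step{3} Suppose for a moment that $x$ is a strict local maximum of $W_k(t,\cdot)$. For $s<t$, let $x_s$ maximize $W_k(s,\cdot)$ on a small fixed interval around $x$. Then $x_s\to x$ as $s\to t$, and {\bf (E)} yields
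\begin{align}
\mu(s,p)-\mu(t,p)&\geq\big[W_k(s,x_s)-W_k(t,x)\big]+\big[\vp(t,x_s)-\vp(s,x_s)\big]-R(x_s)\nonumber\\
&\geq\big(g(k)+\vp_t(t,x)+o(1)\big)(t-s)-R(x_s).\label{back}
\end{align}
Since $g\geq h$, this gives $\mu_t\leq-\sigma$ provided that $R(x_s)\leq o(t-s)$. We now distinguish three cases.

\smallskip
{\it Case 1: $\vp_{xx}(t_0,x_0)<0$.} Then $R(y)<0$ for $y\neq x$. By (\ref{tilt}) with $q=0$, the point $x$ is a strict local maximum, and (\ref{back}) gives the claim.

\smallskip
{\it Case 2: $\xi_p(t,p)=0$.} Then $\mu(t,p+q)-\mu(t,p)=-qx+o(q^2)$. Taking $q=-N(y-x)$ in (\ref{tilt}), with $N$ arbitrarily large, we find
\[
\lim_{y\to x}\frac{W_k(t,y)-W_k(t,x)}{(y-x)^2}=-\infty .
\]
In particular, $x$ is a strict local maximum. From $W_k(s,x_s)\geq W_k(s,x)$ it follows that $W_k(t,x)-W_k(t,x_s)\leq2B(t-s)$. Hence $(x_s-x)^2=o(t-s)$ and $R(x_s)=o(t-s)$. Again (\ref{back}) gives the claim.

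\smallskip
{\it Case 3: $\vp_{xx}(t_0,x_0)\geq0$ and $\xi_p(t,p)\neq0$.} For a.e.~$t$ there is a null set ${\cal N}_t$ of points $y$, outside which $U$ is differentiable at $(t,y)$ and $U_t+f(U_x)\leq0$. The derivative of a monotone function vanishes a.e.~on the preimage of a null set. Thus $x\notin{\cal N}_t$ for a.e.~$p$ in the present case. At such a point $U_x=k$ and $\mu_t=U_t-\vp_t\leq-f(k)-\vp_t\leq-\sigma$.

\smallskip
This proves the claim. Local minima are handled by symmetry.
\end{proof}

Viscosity solutions do not obey a comparison principle, since $kx-ct$ is a solution for every $c\in[f(k),g(k)]$. However, they are unique up to a function of time.

\begin{lemma}\label{l:comp}
If $U,V$ are viscosity solutions with $U(0,\cdot)=V(0,\cdot)$, then $U_x=V_x$.
\end{lemma}

\begin{proof}
{\bf 1.} The function $Z\doteq U-V$ is bounded. Its oscillation in $x$ is a continuous function of $t$, vanishing at $t=0$. It suffices to show that this oscillation is nonincreasing near every $t_0\in\,]0,T[$ where it is positive. Exchanging $U$ and $V$, we only need to show that $\sup_xZ(t,x)$ is nonincreasing near $t_0$.

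Choose $x_0,x_1$ with $Z(t_0,x_0)<Z(t_0,x_1)$, and define
\[
\psi(x)\doteq\ln(1+|x-x_0|),\qquad\mu_\eta(t)\doteq\max_{x\in\R}\{Z(t,x)-\eta\psi(x)\}.
\]
For all small $\eta>0$ and all $t$ in a neighborhood of $t_0$ independent of $\eta$, this maximum is not attained at $x_0$. Away from $x_0$ we have $|\psi'|\leq1$ and $\psi''<0$. Let $\omega$ be a modulus of continuity for $f$ and $g$ on $[-M,M]$, where $M$ bounds $|U_x|$ and $|V_x|$. We will show that $\mu_\eta(t)-\omega(\eta)t$ is nonincreasing on this neighborhood. The lemma then follows by letting $\eta\to0$.

\step{2} Let $\mu_\eta-\chi$ have a local maximum at $\bar t$, and let $\bar x\neq x_0$ be a corresponding maximizer. Set
\[
\Psi(t,x)\doteq\chi(t)+\eta\psi(x)+(t-\bar t)^4+(x-\bar x)^4 .
\]
Then $U-\Psi-V$ has a strict local maximum at $\bar z=(\bar t,\bar x)$. For large $\alpha$, the function $(U-\Psi)(z)-V(z')-\frac\alpha2|z-z'|^2$ has a local maximum at a point $(z_\alpha,z'_\alpha)$, which tends to $(\bar z,\bar z)$ as $\alpha\to\infty$. Put $(a,p)\doteq\alpha(z_\alpha-z'_\alpha)$. By the theorem on sums \cite[Theorem 3.2]{CIL}, there are symmetric $2\times2$ matrices $P\leq Q$ such that
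\[
((a,p),P)\in\overline J^{2,+}(U-\Psi)(z_\alpha),\qquad((a,p),Q)\in\overline J^{2,-}V(z'_\alpha).
\]
The inequalities defining a viscosity solution extend to these closed semijets, because the conditions on the second derivative are open.

For large $\alpha$ we have $\Psi_{xx}(z_\alpha)<0$, so that $P_{22}+\Psi_{xx}(z_\alpha)<Q_{22}$. Hence either the left side is negative or the right side is positive. With $h=g$ in the first case and $h=f$ in the second, we obtain
\[
a+\Psi_t(z_\alpha)+h\big(p+\Psi_x(z_\alpha)\big)~\leq~0~\leq~a+h(p).
\]
Both arguments of $h$ lie in $[-M,M]$. Letting $\alpha\to\infty$ gives $\chi'(\bar t)\leq\omega(\eta)$, and ($*$) applies.
\end{proof}

Lemmas \ref{l:E}, \ref{l:visc} and \ref{l:comp} prove the uniqueness statement in Theorem~\ref{t:1}.

\section{Proof of Theorem \ref{t:1}: existence}
\label{sec:4}

\subsection{The vanishing viscosity limit}

{\bf 1.} Let $|\bar u_n|\leq M$. Since $f_n\leq g_n$, the equation (\ref{vv}) is uniformly parabolic. It has a classical solution with $|u_n|\leq M$, see \cite[Chapter V, \S8]{LSU}. The difference of two solutions solves a linear equation $w_t=(\alpha w_x+\beta w)_x$, with bounded coefficients and $\alpha\geq\delta_n$. Hence the flow preserves order and does not increase distances in $X$.

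Let $G_n$ be the expression in square brackets in (\ref{vv}). The potential $U_n$ of $u_n$, normalized by $U_n(0,0)=0$, solves
\[
U_{n,t}-\delta_nU_{n,xx}=-G_n,\qquad f_n(u_n)\leq G_n\leq g_n(u_n).
\]
Duhamel's formula gives $|U_n(t,x)-U_n(s,x)|\leq C|t-s|+M\sqrt{2\delta_n|t-s|}$. A subsequence thus converges locally uniformly to a Lipschitz function $U$.

If $U-\vp$ has a strict local maximum, then $U_n-\vp$ has local maxima converging to it. At these points $U_{n,xx}\leq\vp_{xx}$ and $\vp_t+G_n\leq\delta_n\vp_{xx}$. Moreover $G_n\geq f_n(\vp_x)$, and $G_n=g_n(\vp_x)$ if $\vp_{xx}\leq-\ve_n$. The same argument applies to minima. Hence $U$ is a viscosity solution. By Lemma~\ref{l:comp}, the function $u\doteq U_x$ depends only on $\bar u$. For the whole sequence we thus have
\begin{equation}\label{weak}
\int_Ju_n(t,x)\,dx\to\int_Ju(t,x)\,dx\qquad\hbox{uniformly in $t$, for every bounded interval }J.
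\end{equation}

\step{2} To obtain strong convergence, take a smooth, compactly supported cutoff $0\leq\zeta_R\leq1$, equal to 1 on $[-R,R]$. Let $u_n^\pm$ solve (\ref{vv}) with data $\zeta_R\bar u_n\pm(1-\zeta_R)M$, and call $u^\pm$ their limits in the sense of (\ref{weak}). By contractivity, $\|u_n^\pm(t,\cdot+h)-u^\pm_n(t,\cdot)\|_{\L^1(\R)}\to0$ as $h\to0$, uniformly in $n$ and $t$. Hence $u_n^\pm\to u^\pm$ in $\C([0,T];\L^1_{loc})$. Since $u_n^-\leq u_n\leq u_n^+$,
\[
\limsup_{n\to\infty}\,\sup_t\|u_n(t)-u(t)\|_{\L^1(J)}~\leq~2\sup_t\int_J(u^+-u^-)(t,x)\,dx .
\]
As $R\to\infty$, every limit of the potentials of $u^\pm$ is a viscosity solution with initial value $U(0,\cdot)$. By Lemma~\ref{l:comp}, the right side tends to zero. This proves the convergence in (ii). Contractivity passes to the limit, and the semigroup property follows from Lemma~\ref{l:comp}.

\medskip
By Lemma~\ref{l:visc}, the limit is a bounded relaxed solution satisfying {\bf (E)}. To complete the proof of Theorem~\ref{t:1}, we show in the rest of this section that {\it every bounded relaxed solution satisfying {\bf (E)} is admissible}.

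\subsection{The structure of the solution at a fixed time}

Let $(u,\theta)$ be such a solution. Consider alternating signs $\sigma_0,\ldots,\sigma_{n+1}\in\{-1,1\}$ and levels $k_0,\ldots,k_{n+1}\in[-M,M]$, with $\sigma_j(k_j-k_{j+1})\geq0$. A {\bf chain} at time $t$ is a family of intervals $J_j=[y_j,z_j]$, $0\leq j\leq n+1$, with $z_j\leq y_{j+1}$ and with positive masses
\[
m_j\doteq\sigma_j\int_{J_j}\big(u(t,x)-k_j\big)\,dx>0 .
\]
We call $J_0$ and $J_{n+1}$ the outer intervals, and write $G_j\doteq[z_j,y_{j+1}]$ for the gaps.

\begin{lemma}\label{l:trace}
Consider a chain at time $t$. Let $0<\tau<t$ satisfy $2B\tau<\min\{m_0,m_{n+1}\}$. Then at time $s=t-\tau$ there is a chain $(J_j')$, with the same signs, the same levels and the same extreme points $y_0,z_{n+1}$, such that
\begin{equation}\label{mass}
m'_j\geq m_j+(g-f)(k_j)\,\tau\quad(1\leq j\leq n),\qquad m'_j\geq m_j-2B\tau\quad(j=0,n+1).
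\end{equation}
Moreover, for all $k$ in the closed interval with endpoints $k_j,k_{j+1}$,
\begin{equation}\label{gap}
\begin{array}{ll}
\max_{G'_j}W_k(s,\cdot)\geq\max_{G_j}W_k(t,\cdot)+g(k)\tau\qquad&\hbox{if }\sigma_j=1,\\[2mm]
\min_{G'_j}W_k(s,\cdot)\leq\min_{G_j}W_k(t,\cdot)+f(k)\tau\qquad&\hbox{if }\sigma_j=-1.
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The set of $\tau'\in[0,\tau]$ for which the conclusion holds is closed, since the endpoints remain in a compact set and (\ref{mass}) keeps the masses away from zero. The inequalities add up over consecutive time intervals. It thus suffices to prove the conclusion for an arbitrary chain and all sufficiently small $\tau$.

Let $p_j\in J_j$ divide the mass $m_j$ into equal parts, and set $I_j\doteq[p_j,p_{j+1}]$. If $\sigma_j=1$ and $k\in[k_{j+1},k_j]$, then
\[
W_k(t,z_j)-W_k(t,p_j)\geq m_j/2,\qquad W_k(t,y_{j+1})-W_k(t,p_{j+1})\geq m_{j+1}/2 .
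\]
For small $\tau$, the maximum of $W_k$ over $I_j$ is therefore interior during $[s,t]$, for all these $k$. By {\bf (E)},
\begin{equation}\label{Ij}
\max_{I_j}W_k(s,\cdot)\geq\max_{I_j}W_k(t,\cdot)+g(k)\tau .
\end{equation}
Let $z'_j$ be the smallest maximizer of $W_{k_j}(s,\cdot)$ on $I_j$, and $y'_{j+1}$ the largest maximizer of $W_{k_{j+1}}(s,\cdot)$. Since maximizers are monotone in $k$, we have $p_j<z'_j\leq y'_{j+1}<p_{j+1}$, and $G'_j$ contains a maximizer for each intermediate level. This gives (\ref{gap}). If $\sigma_j=-1$, we use minimizers in the same way.

Finally, $m'_j=\sigma_j\big[W_{k_j}(s,z'_j)-W_{k_j}(s,y'_j)\big]$. Hence (\ref{mass}) follows from (\ref{Ij}), from its analogue for minima, and from the bound $|U_t|\leq B$ at the two fixed endpoints. Here we take $B\geq\max_{[-M,M]}\max\{|f|,|g|\}$, as we may.
\end{proof}

From now on, one-sided limits are essential limits, and monotonicity is meant up to null sets. Given $(t,x)$, let $\Gamma^\pm$ be the closed interval between the lower and the upper limit of $u(t,y)$ as $y\to x\pm$. An interval, possibly reduced to a point, is called {\bf degenerate} if $f$ and $g$ coincide on it with the same affine function.

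\begin{lemma}\label{l:struct}
For all but countably many $t\in\,]0,T[$ and every $x$, either $u(t,\cdot)$ is monotone on some interval $]x,x+r[$, or $\Gamma^+$ is degenerate. The same holds to the left of $x$.
\end{lemma}

\begin{proof}
For rational $q$, let $E_q$ be the set of times at which $u$ is constant on $]-\infty,q[$. We discard the countably many times which belong to some $E_q$ and are isolated in it from the left. Assume that $u(t,\cdot)$ is monotone on no interval $]x,x+r[$. We construct chains with $n\to\infty$, to which Lemma~\ref{l:trace} applies with one fixed $\tau>0$.

\step{1} Suppose that $\Gamma^+$ has positive length, and take $a<b$ in its interior. Using Lebesgue points, we find inside $]x,x+1[$ arbitrarily many consecutive intervals with positive mass, having alternately sign $1$ and level $b$, and sign $-1$ and level $a$. As outer intervals we use $[x-1,x]$ and $[x+1,x+2]$. Each of these receives sign $-1$ and level $b$ if the average of $u(t,\cdot)$ on it is $\leq(a+b)/2$, and sign $1$ and level $a$ otherwise. Its mass is at least $(b-a)/2$. After deleting the first or the last inner interval if needed, the signs alternate.

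\step{2} Suppose that $\Gamma^+=\{k\}$. Every right neighborhood of $x$ contains arbitrarily long increasing sequences of Lebesgue points $x_j$, along which $u(t,\cdot)$ goes alternately strictly up and strictly down. Take small intervals around these points, with sign $1$ at the peaks and $-1$ at the troughs, and with levels $k_j=u(t,x_j)-\sigma_j\eta$, where $\eta>0$ is small. Adjacent levels are then distinct. We can arrange that, as $n\to\infty$, all these intervals approach $x$ and all levels approach $k$.

As right outer interval we take a fixed compact interval in $]x,+\infty[$ on which $u(t,\cdot)-k$ has nonzero average. It receives the sign of this average and, after a possible deletion as above, the level of its neighbor. Its mass remains uniformly positive for large $n$. The same can be done on the left, unless $u(t,\cdot)\equiv k$ on $]-\infty,x[$.

In this last case fix a rational $q<x$. Then $t\in E_q$, and we can fix $\tau$, small enough for the right outer interval, with $t-\tau\in E_q$. Since $\sigma_1(k_1-k)+\sigma_2(k_2-k)>0$, after deleting the first inner interval if needed we have $\sigma_1(k_1-k)>0$. The interval $J_0=[y_0,x]$, with sign $-\sigma_1$ and level $k_1$, has mass $>2B\tau$ if $y_0$ is sufficiently negative. Here $y_0$ depends on $n$. However, $J'_1$ and $J'_2$ cannot both lie in $]-\infty,q]$, because a constant function cannot give positive mass to both. Hence $z'_2>q$.

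\step{3} In all cases, for $3\leq j\leq n-1$ the intervals $H_j\doteq[z_{j-1},y_{j+1}]$ and $H'_j\doteq[z'_{j-1},y'_{j+1}]$ lie in a bounded set independent of $n$. The intervals $H_j$ with $\sigma_j=1$ are pairwise disjoint, and so are the corresponding $H'_j$. We can thus choose $j=j(n)$ with $\sigma_j=1$ and $|H_j|+|H'_j|\to0$. Along a subsequence, $H_j$ and $H'_j$ converge to points $\xi$ and $\xi'$.

We apply (\ref{gap}) to the gaps $G_j$ and $G_{j-1}$. In the setting of step 1 we use any level $k\in[a,b]$, and in that of step 2 the levels $k_j\to k$. In the limit,
\[
g(k)\,\tau~\leq~U(t-\tau,\xi')-U(t,\xi)-k(\xi'-\xi)~\leq~f(k)\,\tau .
\]
The middle term is affine in $k$, and $f\leq g$. Hence $[a,b]$, respectively $\{k\}$, is degenerate. Since $a,b$ were arbitrary, so is $\Gamma^+$.
\end{proof}

We now identify the flux. For a.e.~$t$, the derivative $U_t(t,y)=-F(t,y)$ exists for a.e.~$y$, and the following two statements hold.
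\begin{itemize}
\item[(F1)] {\it On an interval where $u(t,\cdot)$ is constant, $F(t,\cdot)$ is affine.}
\item[(F2)] {\it Let $u(t,\cdot)$ be monotone on a one-sided neighborhood of $x$, and constant on no smaller one. Then, on that side and close to $x$, one has $F=f(u)$ if $u$ is nondecreasing, and $F=g(u)$ if $u$ is nonincreasing.}
\end{itemize}
For (F1), given an interval $I$ with rational endpoints, consider the set of times at which $U$ is affine on $I$, and discard its isolated points. At the remaining times, $U_t$ is a.e.~on $I$ a limit of affine difference quotients.

For (F2), let $u(t,\cdot)$ be nondecreasing on the one-sided neighborhood $]a,b[$. For $y$ close to $x$, the level $k=u(t,y)$ lies strictly between $u(t,a+)$ and $u(t,b-)$. Hence the minimum of $W_k(t,\cdot)$ over $[a,b]$ is interior and is attained at $y$. By {\bf (E)}, $U(s,y)-U(t,y)\geq-f(k)(s-t)$ for $s>t$ close to $t$. Thus $F(t,y)\leq f(k)$, and the opposite inequality always holds. The same argument shows that $F=f(u)$ a.e.~where $u_x>0$, and $F=g(u)$ a.e.~where $u_x<0$.

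Combining Lemma~\ref{l:struct} with (F1), (F2) and the bounds $f(u)\leq F\leq g(u)$, we conclude that for a.e.~$t$ and every $x$ there are affine functions $\ell^\pm$ such that
\begin{equation}\label{ell}
\lim_{y\to x\pm}\Big[F(t,y)-\ell^\pm\big(u(t,y)\big)\Big]=0 .
\end{equation}

\subsection{The crossing condition}

We call $x$ a {\bf corner} at time $t$ if $u(t,\cdot)$ crosses two different levels at $x$ in the same direction. Every jump of $u(t,\cdot)$ is a corner. Parts (a) and (b) of the next lemma do not use {\bf (E)}.

\begin{lemma}\label{l:corner}
Let $(u,\theta)$ be a bounded relaxed solution. For a.e.~$t$ and every corner $x$ at time $t$, there are numbers $\lambda,c$ with the following properties.
\begin{itemize}
\item[(a)] If the limits $u(t,x\pm)$ exist, then $(t,x)$ is a point of approximate jump with these states.
\item[(b)] If (\ref{ell}) holds, then $\av{F(t)-\lambda u(t)}{J}\to c$ as $|J|\to0$ with $x\in J$.
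\item[(c)] If {\bf (E)} holds, then $\lambda k+c\geq g(k)$ for every level $k$ crossed downward at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} At a downward corner, a whole interval of levels is crossed. Hence there are rational levels $k\neq k'$ and an interval $I$ with rational endpoints, on which $x$ maximizes both $W_k(t,\cdot)$ and $W_{k'}(t,\cdot)$. Then $x=\gamma(t)$, where
\[
\gamma(s)\doteq\frac{\max_IW_k(s,\cdot)-\max_IW_{k'}(s,\cdot)}{k'-k}\,.
\]
Upward corners are similar. All corners thus lie on a countable family of Lipschitz curves $\gamma$. For a.e.~$t$, the following holds for each of these curves. The derivatives
\[
\lambda\doteq\dot\gamma(t),\qquad c\doteq-\frac d{dt}U(t,\gamma(t))
\]
exist, and $t$ is a Lebesgue point of all the functions
\[
s~\mapsto~\mathop{\rm ess\,sup}_{0<y<\rho}\big|P(u,F)(s,\gamma(s)\pm y)\big|,
\]
where $\rho>0$ is rational and $P:\R^2\to\R$ is affine with rational coefficients.

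Now let $P$ be any affine function with $P(u,F)(t,y)\to0$ as $y\to x+$. Approximating $P$ by rational ones on the bounded range of $(u,F)$, and taking $\rho$ small, we deduce that
\begin{equation}\label{blow}
P(u,F)(t+rs,x+ry)\to0\qquad\hbox{in }\L^1_{loc}\big(\{(s,y)\,;~y\geq\lambda s\}\big),\quad\hbox{as }r\to0+ .
\end{equation}
The same holds on the left. The choice $P=u-u(t,x\pm)$ gives (a).

\step{2} Let $\widetilde U$ be a locally uniform limit, along a sequence $r\to0+$, of the functions
\begin{equation}\label{Ur}
U^r(s,y)\doteq r^{-1}\big[U(t+rs,x+ry)-U(t,x)\big].
\end{equation}
Write $\ell^+(u)=\alpha u+\beta$. By (\ref{blow}),
\[
\widetilde U_s+\alpha\widetilde U_y+\beta=0\quad\hbox{for }y>\lambda s,\qquad\qquad\widetilde U(s,\lambda s)=-cs .
\]
Set $v\doteq\widetilde U(0,1)=\lim\av{u(t)}{[x,x+r]}$. If $\alpha=\lambda$, these equations force $\beta=c$. If $\alpha\neq\lambda$, integration along characteristics gives $\widetilde U=vy-\ell^+(v)s$ for $y\geq\lambda s$. In both cases $\ell^+(v)=\lambda v+c$. By (\ref{ell}), it follows that $\av{F-\lambda u}{[x,x+r]}\to c$ along the sequence, and hence as $r\to0+$. Together with the same limit on the left, this proves (b).

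\step{3} For $s>t$ close to $t$, {\bf (E)} yields $W_k(s,\gamma(s))\leq W_k(t,x)-g(k)(s-t)$. Differentiating at $s=t$ we obtain (c).
\end{proof}

We can now verify {\bf (C)}. Fix a time $t$ where the above results hold. Discard the countably many levels which are endpoints of maximal degenerate intervals of positive length. Let one of the remaining levels $k$ be crossed downward at $x$. Choose an affine function $\ell$ with $\ell(k)=g(k)$, equal to $g$ near $k$ if $k$ lies in the interior of a degenerate interval. We claim that
\begin{equation}\label{side}
k\in\Gamma^\pm\qquad\Longrightarrow\qquad F(t,y)-\ell(u(t,y))\to0\quad\hbox{as }y\to x\pm .
\end{equation}
If $\Gamma^\pm$ is degenerate, then $f=g=\ell$ on it, and the claim is clear. Otherwise $u(t,\cdot)$ is monotone on that side, with limit $k$. Since the crossing is downward, it is nonincreasing and not constant near $x$. By (F2), $F=g(u)\to g(k)$.

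Let $J_n$ be as in {\bf (C)}. By passing to subsequences, we can assume that these intervals all lie on one side of $x$, or all contain $x$. If they lie on the right, then $k\in\Gamma^+$, and (\ref{side}) gives $\av{F}{J_n}\to\ell(k)=g(k)$. The same conclusion holds if they lie on the left, or if $k\in\Gamma^-\cap\Gamma^+$. In the remaining case $x\in J_n$, and either $\max\Gamma^+<k$ or $\min\Gamma^->k$. Then $x$ is a corner, and Lemma~\ref{l:corner} yields $\av{F}{J_n}\to\lambda k+c\geq g(k)$.

Upward crossings follow by symmetry. This completes the proof of Theorem~\ref{t:1}.\qed

\section{Proof of Theorem \ref{t:2}}
\label{sec:5}

{\bf 1.} Assume {\bf (L)}. For a.e.~$t$, every jump of $w\doteq u(t,\cdot)$ is a point of approximate jump of $u$, with the same states. For bounded $u$ this is Lemma~\ref{l:corner}(a). For $u\in BV_{loc}$ it is the slicing theorem \cite[Theorem 3.108]{AFP}. Fix such a time, at which the properties in {\bf (L)} hold. Then all jumps of $w$ are Liu admissible.

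Let ${\cal N}$ be the set of points where the averages in (\ref{leb}) do not converge to 0, so that $[Dw]_-({\cal N})=0$. We claim that a.e.~level has no downward crossing in ${\cal N}$. Fix a compact interval $I$ and an open interval $O\subset I$. If two levels $k>k'$ have maximizers $x,x'$ over $I$ which lie in $O$, then $x\leq x'$ and
\[
k-k'~\leq~w(x-)-w(x'+)~\leq~[Dw]_-(O).
\]
The levels with a maximizer in $O$ thus form a set of outer measure $\leq[Dw]_-(O)$. Summing over components, the same is true for every open set $O\subset I$. The claim follows by outer regularity, letting $I$ range over intervals with rational endpoints.

\step{2} By Banach's indicatrix theorem, for a.e.~$k$ the set of points $y$ such that $k$ belongs to the closed interval with endpoints $w(y\pm)$ is locally finite. Take $k$ with this property and the one in step 1, and let $x$ be a downward crossing. Near $x$ we have $w>k$ on the left and $w<k$ on the right. Hence the intervals $J_n$ in {\bf (C)} eventually contain $x$. Since $x\notin{\cal N}$, it follows that $\av{\theta}{J_n}\to0$. If $\alpha_n$ is the fraction of $J_n$ lying to the left of $x$, then
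\[
\begin{array}{rl}
\av{F}{J_n}&=~\alpha_ng(w(x-))+(1-\alpha_n)g(w(x+))+o(1),\\[1mm]
k&=~\alpha_nw(x-)+(1-\alpha_n)w(x+)+o(1).
\end{array}
\]
Hence $\liminf\av{F}{J_n}\geq g(k)$, by continuity if $w(x-)=w(x+)$, and by the Liu condition otherwise. Upward crossings are symmetric. This proves (i).

\step{3} Now let $f<g$ and let $(u,\theta)$ be bounded and admissible, so that {\bf (E)} holds. There are no degenerate intervals. By Lemma~\ref{l:struct}, (F1) and (F2), for a.e.~$t$ each point $x$ has on each side a neighborhood of one of three types:
\begin{itemize}
\item {\it flat:} $u$ is constant and $\theta$ is affine;
\item {\it rising:} $u$ is nondecreasing and differs from its one-sided limit at $x$, and $\theta=1$;
\item {\it falling:} $u$ is nonincreasing and differs from its one-sided limit at $x$, and $\theta=0$.
\end{itemize}
By compactness, $u(t,\cdot)$ is piecewise monotone and $\theta(t,\cdot)$ is piecewise affine on bounded intervals. We must show that $\theta(t,x-)=\theta(t,x+)$.

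Suppose that $u(t,\cdot)$ jumps at $x$, say with $u^->u^+$. Lemma~\ref{l:corner} gives $F(t,x\pm)=\lambda u^\pm+c$, and $\lambda k+c\geq g(k)$ for $k\in[u^+,u^-]$. Since $F\leq g(u)$, we conclude that $F(t,x\pm)=g(u^\pm)$. Hence $\theta(t,x\pm)=0$ and the jump is Liu admissible.

If $u(t,\cdot)$ is continuous at $x$ and the two sides have the same type, then $\theta(t,\cdot)$ is continuous at $x$ (by (F1) in the flat case). Up to symmetry, two cases remain. In both we write $k^*\doteq u(t,x)$.

\step{4} Suppose that $u(t,\cdot)$ is rising on $[x-\rho,x]$ and flat on $[x,x+\rho]$. Fix $N>2B/\rho$, and for small $\tau>0$ set $k\doteq k^*-N\tau$. We have $W_k(t,x+\rho)-W_k(t,x)=N\rho\tau>2B\tau$, while $W_k(t,x-\rho)-W_k(t,x)$ has a positive limit as $\tau\to0$. Hence the minimum of $W_k$ over $[x-\rho,x+\rho]$ is interior during $[t,t+\tau]$. A minimizer $x_\tau$ at time $t$ satisfies $x_\tau\leq x$, and $x_\tau\to x$ as $\tau\to0$. For $x<y<x+\rho$, {\bf (E)} gives
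\[
U(t+\tau,y)-U(t,y)~\geq~W_k(t,x_\tau)-W_k(t,y)-f(k)\tau~\geq~-N\tau(y-x_\tau)-f(k)\tau .
\]
Dividing by $\tau$ and letting $\tau\to0$, we find $F(t,y)\leq f(k^*)+N(y-x)$ for a.e.~such $y$. Hence $\theta(t,x+)=1=\theta(t,x-)$.

\step{5} Suppose that $u(t,\cdot)$ is rising on the left of $x$ and falling on the right. We show that this happens only for a null set of times. Take three adjacent intervals $J_0,I,J_2$ with rational endpoints, with $x$ in the interior of $I$, such that $u(t,y)<k^*$ for $y\neq x$ in their union $\widehat I$. Set $\Phi_I(s)\doteq\mathop{\rm ess\,sup}_Iu(s,\cdot)$, so that $\Phi_I(t)=k^*$.

Fix $N>0$ and again let $k=k^*-N\tau$. If $\Phi_I(t+\tau)>k$ and $\tau$ is small, then at time $t+\tau$ there is a chain $J_0,J_1,J_2$ with $J_1\subset I$, with signs $-1,1,-1$ and with all levels equal to $k$. Its outer masses have positive limits as $\tau\to0$. By Lemma~\ref{l:trace},
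\[
(g-f)(k)\,\tau~\leq~\int_{\widehat I}\big(u(t,y)-k\big)_+dy~\leq~N\tau\cdot\hbox{meas}\{y\in\widehat I\,;~u(t,y)>k\}~=~o(\tau).
\]
This is impossible for small $\tau$. As $N$ is arbitrary, the right derivative of $\Phi_I$ at $t$ is $-\infty$. By the Denjoy--Young--Saks theorem \cite[Chapter IX, \S4]{S}, a real function can have an infinite one-sided derivative only on a null set. Since there are countably many intervals $I$, our assertion follows.

\step{6} We have shown that $\theta(t,\cdot)$ is continuous for a.e.~$t$. Each point in the support of $[D_xu]_+$ is an upward jump or has a rising side, so that $\theta=1$ there. With the symmetric statement, this gives (\ref{leb}).

Finally, let $(t,x)$ be a point of approximate jump with states $u^\pm$. For every limit $\widetilde U$ of (\ref{Ur}), the derivative $\widetilde U_y$ is the corresponding step function. By continuity, $\widetilde U(0,\pm1)=\pm u^\pm$. Hence $u^\pm=u(t,x\pm)$, and the jump is Liu admissible by step 3. This proves (ii).\qed

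\section{Proof of Theorem \ref{t:3}}
\label{sec:6}

{\bf 1.} Let $u\in\C([0,T];X)$ be admissible and satisfy (\ref{Fint}). By Lemma~\ref{l:E} it has the property {\bf (E)}. For $k>\sup_t\|u(t)\|_X$, define
\[
\Lambda(t)\doteq\sup_{y\leq z}\int_y^z\big(u(t,x)-k\big)\,dx .
\]
In the periodic case only intervals of length $\leq1$ matter. In both cases, therefore, $\Lambda$ is continuous and $\Lambda(0)\leq\|(\bar u-k)_+\|_X$.

If $\Lambda(t)>0$, the supremum is attained at some $y<z$. Choose $p\in\,]y,z[$ with $W_k(t,y)<W_k(t,p)<W_k(t,z)$. Since $W_k(t,x)\to\mp\infty$ as $x\to\pm\infty$, for large $A$ the minimum of $W_k$ over $[-A,p]$ and its maximum over $[p,A]$ are interior at all times near $t$. By {\bf (E)}, $\Lambda(s)\geq\Lambda(t)+c_0(t-s)$ for $s<t$ close to $t$. By continuation, this holds down to $s=0$. Together with the symmetric estimate, we obtain
\begin{equation}\label{smooth}
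\|u(t)\|_{\L^\infty}\leq k\qquad\hbox{whenever}\qquad c_0t\geq\big\|(|\bar u|-k)_+\big\|_X .
\end{equation}
The last norm tends to zero as $k\to\infty$. Hence $u$ is bounded on $[t_0,T]\times\R$ for every $t_0>0$, and Theorem~\ref{t:1} gives $u(t)=S_{t-t_0}u(t_0)$. Letting $t_0\to0$ in the identity $u(t+t_0)=S_tu(t_0)$, we conclude that $u(t)=S_t\bar u$.

\step{2} For existence, first let $\bar u\in X\cap\L^\infty$. As $t\to0$ we have $S_t\bar u\to\bar u$ in $\L^1_{loc}$, and $\|S_t\bar u\|_X\leq\|\bar u\|_X$. Hence $S_t\bar u\to\bar u$ in $X$, and by contractivity the whole trajectory is continuous in $X$.

A general $\bar u\in X$ is the limit of its truncations, for which (\ref{smooth}) holds uniformly. Thus $t\mapsto S_t\bar u$ is continuous in $X$, and $S_t\bar u$ is bounded for every $t>0$. On each time interval $[2^{-j-1}T,2^{-j}T]$ we take the function $\theta$ provided by Theorem~\ref{t:1}. This yields an admissible solution satisfying (\ref{Fint}), and proves (i).

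\step{3} To prove (ii), we inject concentrated dipoles on a thin Cantor set of times. For $f=u^2/2$ and $g=f+1$, the derivative $p=u_x$ of a periodic viscous solution satisfies
\[
p_t+up_x+p^2=\big(\vartheta(p/\ve)+\delta p\big)_{xx}.
\]
By the maximum principle, $p\leq1/t$. For every $w\in X=\L^1_{per}$ with zero average, it follows that
\begin{equation}\label{ole}
\hbox{TV}\{S_tw\}\leq2/t,\qquad\qquad\|S_tw\|_{\L^\infty}^2\leq2\|w\|_X/t ,
\end{equation}
where the variation is computed over one period.

Let $K$ be the set of all sums $\frac14+\sum_{j\geq1}e_j4^{-j^2}$ with $e_j\in\{0,1\}$, and let $d(t)$ be the distance from $t$ to $K$. For $4^{-(n+1)^2}\leq r<4^{-n^2}$, the set $\{d<r\}$ has measure $\leq2^{n+2}r$. Hence $K$ is a null set, and $d^{-\alpha}\in\L^1(0,1)$ for every $\alpha<1$. Let $\nu_n$ be the uniform probability on the set $K_n\subset K$ of sums with $e_j=0$ for $j>n$. Then $\nu_n$ converges weakly to a probability $\nu$ on $K$ without atoms.

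For $n\geq4$, let $b_n$ be the 1-periodic function equal to $2n\,\hbox{sign}(x)$ for $|x|<1/n$, and to zero elsewhere in $[-\frac12,\frac12]$. Let $u_n$ be the right continuous map which starts from $u_n(0)=0$, jumps by $2^{-n}b_n$ at each time in $K_n$, and follows the semigroup in between. Calling $\theta_n$ the corresponding switching function, we have
\begin{equation}\label{src}
\partial_tu_n+\partial_xF_n=\nu_n\otimes b_n,\qquad F_n=u_n^2/2+1-\theta_n\geq0 .
\end{equation}
By contractivity and (\ref{ole}),
\begin{equation}\label{est}
\|u_n(t)\|_X\leq4,\qquad\|u_n(t)\|_{\L^\infty}^2\leq\frac8{d(t)},\qquad\|u_n(t)-S_{t-s}u_n(s)\|_X\leq4\nu_n(]s,t]).
\end{equation}

\step{4} Since $\nu$ has no atoms, the last bound and (\ref{ole}) show that, for each $t$, the sequence $u_n(t)$ is precompact in $X$. A subsequence converges at all rational times and then, by the same bound, at all times. The limit satisfies $\|u(t)-S_{t-s}u(s)\|_X\leq4\nu([s,t])$. Hence $u\in\C([0,1];X)$, with $u(0)=0$. By (\ref{est}), for $1\leq p<\infty$,
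\[
\|u_n(t)^2\|_{\L^p(0,1)}\leq C\,d(t)^{-1+1/(2p)},
\]
and the right side is integrable. Thus $u_n^2\to u^2$ in $\L^1([0,1]^2)$, and $u^2\in\L^1(0,1;\L^p_{loc})$.

Along a further subsequence, $\theta_n$ converges weakly$^*$ to some $\theta$. The source in (\ref{src}) tends to zero in the sense of distributions, because the functions $b_n$ are odd, bounded in $X$, and concentrate at the integers. Hence $(u,\theta)$ is a relaxed solution, with flux in $\L^1(0,1;\L^p_{loc})$ for all $p<\infty$.

On every compact time interval disjoint from $K$, its potential is a limit of equi-Lipschitz viscosity solutions. By Lemma~\ref{l:visc} and Section~\ref{sec:4}, the solution is bounded and admissible there, and Theorem~\ref{t:2}(ii) applies. Since $K$ is a null set, $(u,\theta)$ is admissible on $[0,1]$, satisfies {\bf (L)}, and has $\theta(t,\cdot)$ continuous for a.e.~$t$.

\step{5} It remains to check that $u\not\equiv0$. We test (\ref{src}) with the piecewise affine function of $x$ which is supported on $[0,\frac12]$, equals 1 on $[\eta,\frac14]$, and is affine on $[0,\eta]$ and on $[\frac14,\frac12]$. Using $F_n\geq0$ on $[0,\eta]$ and letting $\eta\to0$, we get
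\[
\|u_n(1)\|_X~\geq~2-4\int_0^1\!\!\int_{1/4}^{1/2}F_n\,dx\,dt~\geq~1-2\int_0^1\!\!\int_0^1u_n^2\,dx\,dt .
\]
The resulting inequality passes to the limit, and it is violated by $u\equiv0$. This completes the proof.\qed

\end{document}
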